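\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Bulk and edge corrections to the collective frequencies\\ of the unitary Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the collective frequencies of a trapped unitary Fermi gas of $N$ atoms approach their hydrodynamic values in extended Thomas-Fermi theory. For every mode of every harmonic trap we prove that the squared frequency has a bulk correction of order $N^{-2/3}$ and an edge correction of order $N^{-7/9}$, with a remainder $O(N^{-1})$. First, we analyze the edge of the cloud, which enters the result through one constant $\gamma$, and show that $0.764<\gamma<0.784$. Then we derive both corrections without any ansatz. Finally, we evaluate them in closed form for all modes of a spherical trap. For the quadrupole mode, the exact leading shift is $2.45$ times that given by the Gaussian variational formula, and the sum-rule estimate yields only $15/16$ of the edge term.
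\end{abstract}

\section{Introduction}

A two-component Fermi gas with infinite scattering length has no interaction scale, and its bulk equation of state at zero temperature is fixed by a single number $\xi\simeq0.4$ \cite{zwerger}. The hydrodynamic frequencies of a harmonically trapped cloud do not depend even on this number \cite{bruun}. Their deviations at finite atom number $N$ therefore probe the energy cost of inhomogeneity. The extended Thomas-Fermi functional \cite{st} describes this cost by a von Weizs\"acker term with coefficient $\lambda$. The resulting small parameter is
\begin{equation}
\eta=\sqrt{\lambda/\xi}\;(3N)^{-1/3}.
\end{equation}

The lowest modes of this functional have been computed numerically in spherical \cite{sat} and axially symmetric \cite{sczt} traps. Using a Gaussian ansatz, Ancilotto, Salasnich and Toigo \cite{ast} obtained for the quadrupole mode of a spherical trap of frequency $\omega$
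\begin{equation}
\frac{\Omega_2^2}{\omega^2}\simeq\frac{2+6x}{1+3x/2},\qquad x=(5/3)^{5/2}\pi^{-1/3}\eta^2 ,
\label{gauss}
\end{equation}
and proposed to extract $\lambda$ from measurements of $\Omega_2$. A large cloud is not Gaussian, however, and the error of Eq.~(\ref{gauss}) is not controlled. The sum-rule method of Stringari \cite{stringari} uses the true ground state, but gives only an upper bound.

The obstacle to a systematic calculation is the edge of the cloud, where the gradient term is never small. In effective field theory \cite{son,manes} the edge is known to contribute a term of order $N^{5/9}$ to the ground-state energy \cite{son,hs,largeN}. Beane et al.\ \cite{beane} have studied the highly excited modes of that theory by a WKB expansion, finding that the next-to-leading order is sensitive to the edge. For a self-bound cloud, Le \cite{le} has recently solved the extended Thomas-Fermi edge equation numerically, and has derived from it, by formal matching, the edge energy and a Landau threshold for short surface waves. For Bose condensates the boundary layer and its effect on the modes were studied in Refs.~\cite{dps,ff,aps}. Rigorous approximations of the Bose ground state are given in Refs.~\cite{gp2,ks}, and the convergence of eigenvalues in one dimension is analyzed in Ref.~\cite{gp1}. To our knowledge, the edge correction to the discrete frequencies of the trapped unitary gas has not been calculated before.

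Here we calculate it, together with the bulk correction and a bound on the remainder. The first part of the paper concerns statics: the planar edge and the trapped ground state. The second part concerns oscillations. The general result is Eq.~(\ref{main}), its closed form in a spherical trap is Eq.~(\ref{sph}), and the replacement for Eq.~(\ref{gauss}) at large $N$ is Eq.~(\ref{quad}).

\section{Extended Thomas-Fermi hydrodynamics}

The energy functional is \cite{st}
\begin{equation}
E[n]=\int\Big[\frac35\,\xi\frac{\hbar^2}{2m}(3\pi^2)^{2/3}n^{5/3}
+\lambda\frac{\hbar^2}{8m}\frac{(\nabla n)^2}{n}
+\frac m2\sum_i\omega_i^2r_i^2\,n\Big]d^3{\bf r},
\end{equation}
with $\lambda>0$. The irrotational flow obeys
\begin{equation}
\partial_tn+\nabla\cdot(n{\bf v})=0,\qquad
m\,\partial_t{\bf v}+\nabla\Big[\frac m2v^2+\frac{\delta E}{\delta n}\Big]=0 .
\label{hydro}
\end{equation}
Let $\mu$ be the chemical potential, $\omega=(\omega_1\omega_2\omega_3)^{1/3}$ and $\alpha_i=\omega_i^2/\omega^2$. We measure lengths in units of $(2\mu/m\omega^2)^{1/2}$ and densities in units of $(2m\mu/\xi\hbar^2)^{3/2}/3\pi^2$. The ground-state amplitude $u=\sqrt n$ then solves
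\begin{equation}
{\cal N}(u)\equiv-\eps^2\nabla^2u-Xu+|u|^{4/3}u=0,\qquad
X=1-\sum_i\alpha_ix_i^2,\qquad \eps=\frac{\sqrt\lambda\,\hbar\omega}{2\mu}.
\label{gs}
\end{equation}
As usual for convex functionals of this type \cite{lieb}, $u$ is unique, positive and smooth, and it decays rapidly together with its derivatives. Since $\mu N\ge E$ and $E$ exceeds its Thomas-Fermi value, which grows as $N^{4/3}$, we have $\eps\to0$ for $N\to\infty$. We call $\D$ the ellipsoid $X>0$ and $\Sigma$ its surface.

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mathbb R^3)$, and define
\begin{equation}
L_0=-\eps^2\nabla^2-X+u^{4/3},\qquad L=-\eps^2\nabla^2+V,\qquad V=\tfrac73u^{4/3}-X .
\end{equation}
From $L_0u=0$ one gets $\la u\psi,L_0u\psi\ra=\eps^2\int u^2|\nabla\psi|^2$, so that $L>L_0\ge0$.

A small displacement $\nabla\phi\,\cos\Omega t$ changes the amplitude by $-D_\phi u\cos\Omega t$, where $D_\phi=\nabla\phi\cdot\nabla+\frac12(\nabla^2\phi)$. With $\nu=\Omega^2/\omega^2$, the linearized Eqs.~(\ref{hydro}) read $LD_\phi u=-2\nu u\phi$. Equivalently, $M(\psi,\phi)=\nu\chi(\psi,\phi)$ for all $\psi$, where
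\begin{equation}
M(\psi,\phi)=\int u^2\,\nabla\psi\cdot\nabla\phi=-2\la u\psi,D_\phi u\ra,\qquad
\chi(\psi,\phi)=4\la u\psi,L^{-1}u\phi\ra .
\label{forms}
\end{equation}
Here $u\psi$ ranges over the form domain of $L$. We abbreviate $M(\psi,\psi)$ as $M(\psi)$, likewise for $\chi$, and set $\|\psi\|_*^2=M(\psi)+\chi(\psi)$. Because the trap is confining, there is a complete $\chi$-orthonormal set of modes $e_j$, with eigenvalues $\nu_j\to\infty$.

At $\eps=0$ the two forms become $M_0(\psi)=\int_\D X^{3/2}|\nabla\psi|^2$ and $\chi_0(\psi)=3\int_\D X^{1/2}\psi^2$, and the mode equation becomes
\begin{equation}
\nabla X\cdot\nabla\phi+\tfrac23X\nabla^2\phi=-2\nu_0\phi .
\label{tf}
\end{equation}
The operator on the left is symmetric with respect to $\chi_0$ and does not raise the degree of a polynomial. It therefore has a complete set of polynomial eigenfunctions, which we call hydrodynamic modes. We regard them as functions on all of $\mathbb R^3$.

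\section{Planar edge: density profile and edge constant}

Near $\Sigma$ the potential is almost linear, which leads to the problem
\begin{equation}
f''=f^{7/3}-\zeta f,\qquad f(-\infty)=0,\qquad f\sim\zeta^{3/4}\quad(\zeta\to+\infty).
\label{edge}
\end{equation}
Hastings and McLeod \cite{hm} treated this problem for an arbitrary superlinear power. They proved that it has a unique solution, which is positive, has $f'>0$, and is asymptotic to a multiple of ${\rm Ai}(-\zeta)$ at $-\infty$.

At $+\infty$ there is a formal solution $\zeta^{3/4}(1-\frac9{64}\zeta^{-3}+\dots)$ in powers of $\zeta^{-3}$. The difference $d$ between $f$ and a truncation of this series obeys $-d''+\widetilde Wd=O(\zeta^{-p})$, where $\widetilde W\sim4\zeta/3$ and $p$ can be made arbitrarily large. Comparison with $C\zeta^{-p-1}+\tau\zeta$, followed by $\tau\to0^+$, gives $d=O(\zeta^{-p-1})$. The equation and interpolation then bound the derivatives of $d$. Thus the series is asymptotic to $f$ and can be differentiated. We say that a smooth function $F$ has \emph{order} $p$ if each derivative $F^{(j)}$ is $O(\zeta^{p-j})$ at $+\infty$ and $O(e^{-c|\zeta|^{3/2}})$ at $-\infty$. In this language $f$ has order $3/4$.

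We shall need the positivity of $W=\frac73f^{4/3}-\zeta$. If the ratio $f/\zeta^{3/4}$ falls below $1$ for some $\zeta>0$, it has an absolute minimum at a point $\zeta_0$. There $f'/f=3/(4\zeta_0)$ and $f''/f\ge-3/(16\zeta_0^2)$. For $t\ge0$ the function $p(t)=(f'/f)(\zeta_0-t)$ satisfies
\[
\dot p=p^2-t+\zeta_0-f(\zeta_0-t)^{4/3}>p^2-t .
\]
If $p(0)\ge1$, this gives first $p\ge1+t$ and then $\dot p>p^2-p+1\ge\frac34p^2$. So $p$ would diverge at a finite $t$, contradicting $f>0$. Hence $\zeta_0>3/4$, and Eq.~(\ref{edge}) gives $f(\zeta_0)^{4/3}/\zeta_0\ge1-3/(16\zeta_0^3)>5/9$. In all cases $f^{4/3}>5\zeta/9$ everywhere, and therefore
\begin{equation}
c\,(1+|\zeta|)\le W(\zeta)\le C\,(1+|\zeta|)
\label{W}
\end{equation}
for some positive constants $c$ and $C$.

The edge constant is the deficit of gradient energy relative to the Thomas-Fermi profile,
\begin{equation}
\gamma=\int_{-\infty}^{\infty}\Big[\frac9{16}\zeta_+^{-1/2}-f'^2\Big]d\zeta ,
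\label{gamma}
\end{equation}
where powers of $\zeta_+$ vanish for $\zeta<0$. The same constant governs the response of the edge to a strain. The function $Z=\frac14f-\frac13\zeta f'$ has order $-9/4$, because its leading terms cancel. Using Eq.~(\ref{edge}) and $Zf''=(\frac14ff'-\frac16\zeta f'^2)'-\frac1{12}f'^2$ we find
\begin{equation}
-Z''+WZ=f'',\qquad \int_{-\infty}^\infty Zf''\,d\zeta=\frac{\gamma}{12}.
\label{Z}
\end{equation}

To bound $\gamma$ we take $q=f^{4/3}\in(0,\infty)$ as the variable. For functions $y(q)$ and $\beta(q)$ with $y'<1$, put $\hat y=\frac38q^{-1/2}(q^{-1/2}\beta^2)'$ and
\begin{align*}
P_-&=\frac9{16}\int_0^\infty\Big(1-\frac1{1-y'}\Big)\frac{dq}{\sqrt q}, &
Q_-&=\frac34\int_0^\infty y^2\sqrt q\,dq,\\
P_+&=\frac9{16}\int_0^\infty(1-\beta)^2\frac{dq}{\sqrt q}, &
Q_+&=\frac34\int_0^\infty\hat y^2\sqrt q\,dq .
\end{align*}
For all the functions used below, $q^{-1/2}\beta^2y$ vanishes at both ends. One integration by parts then gives
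\begin{equation}
(P_++Q_+)-(P_--Q_-)=\int_0^\infty\Big[\frac9{16}\frac{[1-\beta(1-y')]^2}{\sqrt q\,(1-y')}+\frac34\sqrt q\,(y-\hat y)^2\Big]dq\ge0 .
\label{dual}
\end{equation}
By Eq.~(\ref{edge}) equality holds for the exact profile, $y=q-\zeta$ and $\beta=dq/d\zeta$, which has $P_-=\gamma$. This profile therefore maximizes $P_--Q_-$ and minimizes $P_++Q_+$.

The rescalings $y\to by(q/b)$ and $\beta\to\beta(q/b)$ multiply $P_\pm$ by $b^{1/2}$, $Q_-$ by $b^{7/2}$ and $Q_+$ by $b^{-5/2}$. Stationarity at $b=1$ shows that the exact profile has $Q_-=\gamma/7$, so the common extremal value is $6\gamma/7$. Optimizing over $b$ for arbitrary trial functions we obtain
\[
P_-\Big(\frac{P_-}{7Q_-}\Big)^{1/6}\le\gamma\le\frac75P_+\Big(\frac{5Q_+}{P_+}\Big)^{1/6}.
\]
We choose $y=q+2-3q^{1/3}$ and $\beta=3q-2q^{3/2}$ for $q<1$, with $y=0$ and $\beta=1$ for $q>1$. Then $P_-=9/14$, $Q_-=2752/85085$, $P_+=117/280$ and $Q_+=27/56$, whence
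\begin{equation}
0.764<\gamma<0.784 .
\label{bounds}
\end{equation}
The edge energy $K=-0.66225$ computed numerically in Ref.~\cite{le} is $Q_--P_-=-6\gamma/7$ in our notation. It corresponds to $\gamma=0.7726$, in agreement with Eq.~(\ref{bounds}).

\section{Harmonic trap: ground-state profile}

We now approximate $u$ in terms of $f$ uniformly in space, in the spirit of Refs.~\cite{gp2,ks}. From here on $\eps$ is small, and $c,C$ denote positive constants independent of $\eps$. We write $a\asymp b$ for $cb\le a\le Cb$. Indices on scalar fields denote derivatives, and repeated indices are summed.

Fix a smooth positive function $g$ that equals $|\nabla X|$ near $\Sigma$ and is constant at large distances. Define
\begin{equation}
h=(\eps g)^{2/3},\qquad \zeta=X/h,\qquad \bar u=h^{3/4}f(\zeta).
\end{equation}
Errors will be measured with
\[
\delta=\eps^{2/3},\qquad\rho=(X^2+\delta^2)^{1/2},\qquad\Theta=(1+e^{-X/\kappa\delta})^{-1},
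\]
where the constant $\kappa\ge1$ is fixed below. Note that $\rho\asymp h(1+|\zeta|)$ and $\eps^2\le\rho^3$.

We use three elementary rules, in which $P$ is any polynomial. First, $\int|P|\rho^{-p}\Theta$ is $O(1)$ for $p<1$ and $O(\delta^{1-p})$ for $p>1$. Second, let $\Phi=Ph^pF(\zeta)$ with $F$ of order $p$. Since $\nabla\zeta=\nabla X/h-\zeta\nabla\ln h$, and $\nabla\ln h$ does not depend on $\eps$, the $j$th derivatives of $\Phi$ are $O(\rho^{p-j}\Theta)$, and
\begin{equation}
\Phi_{ij}=Ph^{p-2}F''X_iX_j+O(\rho^{p-1}\Theta),\qquad
\eps^2\nabla^2\Phi=Ph^{p+1}F''+O(\eps^2\rho^{p-1}\Theta).
\label{chain}
\end{equation}
Third, let $F$ be integrable, $O(\zeta^{-7/2})$ at $+\infty$ and exponentially small at $-\infty$. For a fixed smooth function $G$ of polynomial growth, integration over the level surfaces of $X/g^{2/3}$ near $\Sigma$ gives
\begin{equation}
\int G\,F(\zeta)\,d^3x=\int_{-\infty}^\infty F\,d\zeta\ \oint_\Sigma G\,\frac hg\,dS+O(\delta^2).
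\label{layer}
\end{equation}

By Eqs.~(\ref{edge}) and (\ref{chain}), ${\cal N}(\bar u)=O(\eps^2\rho^{-1/4}\Theta)$. Consider the barrier $B=(X^2+\kappa^2\delta^2)^{-5/8}\Theta$. Its first two derivatives with respect to $X/\kappa\delta$ are bounded by a numerical multiple of $B$. Hence $\eps^2|\nabla^2B|\le C\rho B/\kappa$, with $C$ independent of $\kappa$. Since $hW\ge c\rho$ by Eq.~(\ref{W}), we can fix $\kappa$ so large that $(-\eps^2\nabla^2+hW)B\ge\frac12c\rho B$. For $u_\pm=\bar u\pm A\eps^2B$ with $A$ fixed, Taylor's formula gives
\[
{\cal N}(u_\pm)={\cal N}(\bar u)\pm A\eps^2\big[-\eps^2\nabla^2+hW+O(\delta\rho)\big]B .
\]
Thus $\pm{\cal N}(u_\pm)>0$ if we take first $A$ large and then $\eps$ small.

Let $y$ be the positive part of $u-u_+$, or that of $u_--u$. Where $y>0$, the difference quotient $q=(u_\pm^{7/3}-u^{7/3})/(u_\pm-u)$ exceeds $u^{4/3}$. Multiplying ${\cal N}(u_\pm)-{\cal N}(u)$ by $y$ and integrating, we get $\la y,L_0y\ra+\int(q-u^{4/3})y^2\le0$, which forces $y=0$. So $u_-\le u\le u_+$. For $w=u-\bar u$ this bound and Eq.~(\ref{gs}) give
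\begin{equation}
w=O(\eps^2\rho^{-5/4}\Theta),\qquad\nabla^2w=O(\rho^{-1/4}\Theta).
\label{w}
\end{equation}
Integrating by parts, and using $\|(Pw)_{ij}\|\le\|\nabla^2(Pw)\|$, we also have
\begin{equation}
\|Pw\|^2+\|P\nabla w\|^2=O(\delta^{5/2}),\qquad\|Pw_{ij}\|=O(1).
\label{wL2}
\end{equation}
Equation (\ref{w}) and the asymptotics of $f$ further imply
\begin{gather}
V=hW+O(\eps^2/\rho)\asymp\rho,\qquad \int Pu^2=\int_\D PX^{3/2}+O(\eps^{5/3}),\label{V}\\
u\asymp\rho^{3/4}\quad\mbox{and}\quad u^{4/3}-X=O(\eps^2/\rho^2)\qquad\mbox{in }\D .\label{in}
\end{gather}
In particular $\int u^2=\pi^2/8+O(\eps^{5/3})$, so that normalizing to $N$ atoms gives
\begin{equation}
2\eps=\eta\,[1+O(\eta^{5/3})].
\label{epseta}
\end{equation}

\section{Collective oscillations}

Let $\phi$ be a hydrodynamic mode with eigenvalue $\nu_0$. We denote its dilation by $\vartheta=\nabla^2\phi$ and its shear by $\sigma_{ij}=\phi_{ij}-\frac13\vartheta\delta_{ij}$. Equation (\ref{gs}) implies $Lu_i=X_iu$ and $Lu=\frac43(Xu+\eps^2\nabla^2u)$. Combining these with Eq.~(\ref{tf}) we obtain the exact identity
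\begin{equation}
LD_\phi u=-2\nu_0u\phi-\eps^2Ru,\qquad
R=2\sigma_{ij}\partial_i\partial_j+2\vartheta_i\partial_i+\tfrac12(\nabla^2\vartheta).
\label{key}
\end{equation}
Inserting it in Eq.~(\ref{forms}) gives, for every $\psi$,
\begin{equation}
M(\psi,\phi)-\nu_0\chi(\psi,\phi)=2\eps^2\la u\psi,L^{-1}Ru\ra .
\label{res}
\end{equation}
For $\psi=\phi$, a second use of Eq.~(\ref{key}) gives
\begin{equation}
\nu_0\,[M(\phi)-\nu_0\chi(\phi)]=\eps^2J[u]-\eps^4\la Ru,L^{-1}Ru\ra,\qquad J[u]=-\la D_\phi u,Ru\ra .
\label{diag}
\end{equation}
We now show that this expression determines the frequency shift up to $O(\eps^3)$.

The main tool is a Hardy inequality uniform in $\eps$. In $\D$ the field ${\bf F}=(\sqrt{X+\delta}-\sqrt\delta)\nabla X$ satisfies $|{\bf F}|\le C\rho^{1/2}$ and $\nabla\cdot{\bf F}\ge c\rho^{-1/2}-C\rho^{1/2}$. It vanishes on $\Sigma$, so $\int_\D\psi^2\nabla\cdot{\bf F}=-2\int_\D\psi\,{\bf F}\cdot\nabla\psi$. The Schwarz inequality and Eq.~(\ref{in}) then give
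\[
\int_\D\rho^{-2}u^2\psi^2\le C\,[M(\psi)+\|u\psi\|^2].
\]
The right side is at most $C\|\psi\|_*^2$, because
\[
\|u\psi\|^4\le\la u\psi,Lu\psi\ra\la u\psi,L^{-1}u\psi\ra\le C\,[M(\psi)+\|u\psi\|^2]\,\chi(\psi).
\]
For the exterior we use $\eps^2M(\psi)\ge\int(u^{4/3}-X)u^2\psi^2$. Outside $\D$ one has $u^{4/3}-X\ge\frac37V\ge c\rho$, while the interior part is controlled by Eq.~(\ref{in}) and the bound just proved. Recalling $\eps^2\le\rho^3$, we arrive at
\begin{equation}
\int_{X<0}\rho\,u^2\psi^2\le C\eps^2\|\psi\|_*^2,\qquad\|u\psi/\rho\|\le C\|\psi\|_* .
\label{hardy}
\end{equation}

Next let $y=L^{-1}Ru$. Since $V\ge c\rho$ and $\eps^2\nabla^2\rho\le C\delta^2$,
\[
\la\rho y,Ly\ra\ge\int\big(\rho V-\tfrac12\eps^2\nabla^2\rho\big)y^2\ge c\|\rho y\|^2-C\delta^2\|y\|^2 .
\]
Also $\delta\|y\|\le C\|Ly\|$, because $L\ge c\delta$. Hence $\|\rho y\|\le C\|Ru\|$, and $\|Ru\|=O(\delta^{-3/4})$ by Eqs.~(\ref{chain}) and (\ref{wL2}). By Eq.~(\ref{hardy}), the right side of Eq.~(\ref{res}) is then at most $C\eps^{3/2}\|\psi\|_*$ in modulus. In terms of the coefficients $c_j=\chi(e_j,\phi)$, Bessel's inequality gives
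\begin{equation}
\sum_j\frac{(\nu_j-\nu_0)^2}{1+\nu_j}\,c_j^2\le C\eps^3 .
\label{bessel}
\end{equation}

We must also exclude additional modes localized at the edge. Let $\psi_\eps$ be a sequence with $\eps\to0$ and $\|\psi_\eps\|_*$ bounded. By Rellich's theorem a subsequence converges in $L^2$, on compact subsets of $\D$, to some $\psi$. By Eq.~(\ref{hardy}), the integral of $u^2\psi_\eps^2/V$ is $O(\tau+\delta)$ over the shell $0<X<\tau$ and $O(\delta)$ over $X<0$. Therefore
\[
V^{-1/2}u\psi_\eps\to\sqrt{3/4}\,X_+^{1/4}\psi\qquad\mbox{in }L^2(\mathbb R^3).
\]
The operator $T=V^{1/2}L^{-1}V^{1/2}$ has norm at most $1$. For $y\in C_c^\infty(\D)$ it maps $V^{-1/2}Ly$ to $V^{1/2}y$, and both functions tend to $(4X/3)^{1/2}y$. So $T\to1$ strongly on $L^2(\D)$. It follows that $\chi(\psi_\eps)\to\chi_0(\psi)$, and that $\chi(\psi_\eps,P)\to\chi_0(\psi,P)$ for every polynomial $P$. The same compactness argument at $\delta=0$ shows that the hydrodynamic eigenvalues are isolated and have finite multiplicity.

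Now let $I$ be a compact interval that contains $\nu_0>0$ in its interior and no other hydrodynamic eigenvalue. Let ${\cal H}$ be the hydrodynamic eigenspace of $\nu_0$. For normalized $\phi\in{\cal H}$, Eq.~(\ref{bessel}) gives $\sum_{\nu_j\notin I}(1+|\nu_j-\nu_0|)c_j^2=O(\eps^3)$, so that
\begin{equation}
\sum_{\nu_j\in I}c_j^2=\chi(\phi)+O(\eps^3),\qquad
\sum_{\nu_j\in I}(\nu_j-\nu_0)c_j^2=M(\phi)-\nu_0\chi(\phi)+O(\eps^3).
\label{cluster}
\end{equation}
The first relation shows that the map $\phi\mapsto(c_j)_{\nu_j\in I}$ is injective for small $\eps$.

This map is also onto. Otherwise, along a sequence $\eps\to0$, there would be combinations $\psi_\eps$ of the modes in $I$ that are $\chi$-orthogonal to ${\cal H}$ and have $\chi(\psi_\eps)=1$. By Eq.~(\ref{bessel}), their overlap with any other hydrodynamic mode tends to zero. Their limit would then have $\chi_0(\psi)=1$ and be orthogonal to all polynomials, which is impossible. For the same reason, a compact interval free of hydrodynamic eigenvalues contains no $\nu_j$ when $\eps$ is small.

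Thus $I$ contains exactly $\dim{\cal H}$ eigenvalues. By Eq.~(\ref{cluster}), their shifts $\nu_j-\nu_0$ equal the min-max values of $[M(\phi)-\nu_0\chi(\phi)]/\chi(\phi)$ on ${\cal H}$, up to $O(\eps^3)$. As in the classical estimate of Kato \cite{kato}, the error is quadratic in the residual.

\section{Bulk and edge frequency shifts}

It remains to evaluate the two terms of Eq.~(\ref{diag}). Since $\partial_j\sigma_{ij}=\frac23\vartheta_i$, we can write $Ru=2\partial_j(\sigma_{ij}u_i)+\frac23\vartheta_iu_i+\frac12u\nabla^2\vartheta$. Integration by parts then gives $J[u]=\int(a_{ij}u_iu_j+bu^2)$, with the polynomial coefficients
\begin{align}
a_{ij}&=2\sigma_{ik}\phi_{kj}-\phi_k\partial_k\sigma_{ij}-\tfrac23\phi_i\vartheta_j,\label{a}\\
b&=-\tfrac14\vartheta\nabla^2\vartheta-\tfrac12\partial_i\big(\sigma_{ij}\vartheta_j-\tfrac13\vartheta\vartheta_i-\tfrac12\phi_i\nabla^2\vartheta\big).
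\end{align}
We substitute $u=\bar u+w$ and, in the cross term, move the derivative from $w$ to $\bar u$. By Eqs.~(\ref{w}) and (\ref{wL2}),
\[
J[u]-J[\bar u]=O\Big(\eps^2\int\rho^{-5/2}\Theta\Big)+O(\delta^{5/2})=O(\eps).
\]
Moreover $\nabla\bar u=h^{-1/4}f'\nabla X+3h^{3/4}Z\,\nabla\ln h$. The last term is $O(\eps^2\rho^{-9/4}\Theta)$ and contributes $O(\eps)$ to $J$. In what remains we separate $\frac9{16}\zeta_+^{-1/2}$ from $f'^2$ and apply Eqs.~(\ref{gamma}) and (\ref{layer}). This gives
\begin{gather}
J[u]=J_0-\gamma\,\eps^{1/3}\oint_\Sigma g^{4/3}a_{nn}\,dS+O(\eps),\label{J}\\
J_0=\int_\D\Big[\frac9{16}X^{-1/2}a_{ij}X_iX_j+bX^{3/2}\Big]d^3x ,\label{J0}
\end{gather}
where the index $n$ denotes the component normal to $\Sigma$ and is not summed.

The second term of Eq.~(\ref{diag}) is formally of order $\eps^4$, but it is enhanced at the edge. Put $z=2\sigma_{ij}X_iX_j\,h^{-9/4}Z(\zeta)$. By Eqs.~(\ref{Z}), (\ref{chain}) and (\ref{V}), both $Lz$ and $R\bar u$ equal
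\[
2\sigma_{ij}X_iX_j\,h^{-5/4}f''+O(\rho^{-1/4}\Theta).
\]
Hence $Ru=Lz+d$ with $d=Rw+O(\rho^{-1/4}\Theta)$, and
\[
\la Ru,L^{-1}Ru\ra=\la z,Lz\ra+2\la z,d\ra+\la d,L^{-1}d\ra .
\]
The last term is $O(1/\delta)$, because $\|d\|=O(1)$. Moving the derivatives onto $z$, we find $\la z,Rw\ra=O(\eps^2\int\rho^{-11/2}\Theta)=O(1/\eps)$. The remainders $O(\rho^{-1/4}\Theta)$ contribute $O(\int\rho^{-5/2}\Theta)=O(1/\eps)$. We are left with $4\int(\sigma_{ij}X_iX_j)^2h^{-7/2}Zf''$, and Eqs.~(\ref{Z}) and (\ref{layer}) yield
\begin{equation}
\eps^4\la Ru,L^{-1}Ru\ra=\frac\gamma3\,\eps^{7/3}\oint_\Sigma g^{4/3}\sigma_{nn}^2\,dS+O(\eps^3).
\label{relax}
\end{equation}
This is the energy gained when the edge profile readjusts to the strain instead of being carried along by the flow.

Finally, Eqs.~(\ref{V}) and (\ref{diag}) now give $\nu_0\chi(\phi)=M_0(\phi)+O(\eps^{5/3})$. We define
\begin{equation}
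J_1=\oint_\Sigma\Big(\frac{|\nabla X|}2\Big)^{4/3}\Big(a_{nn}+\frac13\sigma_{nn}^2\Big)dS
\label{J1}
\end{equation}
and eliminate $\eps$ by Eq.~(\ref{epseta}). For every hydrodynamic mode with $\nu_0>0$, in any harmonic trap, we obtain
\begin{equation}
\boxed{\ \frac{\Omega^2}{\omega^2}=\nu_0+\frac{J_0}{4M_0}\,\eta^2-\gamma\,\frac{J_1}{2M_0}\,\eta^{7/3}+O(\eta^3).\ }
\label{main}
\end{equation}
If $\nu_0$ is degenerate, the shifts are the eigenvalues of the quadratic form $\frac14\eta^2J_0-\frac12\gamma\eta^{7/3}J_1$ relative to $M_0$ on ${\cal H}$, with the same remainder. For large $N$ there are no other nonzero frequencies in any bounded range.

\section{Quadrupole and higher modes}

In a spherical trap the hydrodynamic modes are $\phi=F(r)Y_{\ell m}$, with real normalized harmonics, and their eigenvalues are \cite{bruun}
\[
\nu_0=\ell+\tfrac43k(k+\ell+2),\qquad k=0,1,2,\dots
\]
The radial function is $F\propto r^\ell P_k^{(1/2,\ell+1/2)}(2r^2-1)$, with a Jacobi polynomial, and we normalize it by $F(1)=1$. Rotational symmetry prevents the mixing of degenerate modes. We set $\Lambda=\ell(\ell+1)$, $\vartheta=t(r)Y_{\ell m}$ and $\sigma_{rr}=s(r)Y_{\ell m}$, so that $s=F''-t/3$.

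Equation (\ref{tf}) and its Laplacian read
\begin{equation}
X\vartheta=3(r\partial_r-\nu_0)\phi,\qquad X\nabla^2\vartheta=(7r\partial_r+12-3\nu_0)\vartheta .
\label{rad}
\end{equation}
We evaluate at $r=1$ these two equations, the derivative of the first, and the radial component of $\partial_j\sigma_{ij}=\frac23\vartheta_i$. Together with $t=F''+2F'-\Lambda$, they give the boundary values
\begin{equation}
\begin{gathered}
F'=\nu_0,\qquad t=\tfrac35(\nu_0^2+\nu_0-\Lambda),\qquad s=\nu_0^2-\nu_0-t,\\
t'=\tfrac37(\nu_0-4)\,t,\qquad s'=\tfrac23t'-3s+\Lambda(\nu_0-1).
\end{gathered}
\label{bv}
\end{equation}
The mixed radial-tangential part of $\sigma_{ij}$ on $\Sigma$ is $(\nu_0-1)\nabla Y_{\ell m}$. Integrating the three terms of Eq.~(\ref{a}) and $\sigma_{nn}^2/3$ over the sphere, we find
\begin{align}
J_1&=2\big[sF''+\Lambda(\nu_0-1)^2\big]-\big[\nu_0s'+\Lambda s-2\Lambda(\nu_0-1)\big]-\tfrac23\nu_0t'+\tfrac13s^2\nonumber\\
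&=\frac{\nu_0}{21}\big[2\nu_0(\nu_0-4)(2\nu_0-5)+9\Lambda(5\nu_0-6)\big].
\label{J1s}
\end{align}

For the bulk term, note that Eq.~(\ref{J0}) is $\int(a_{ij}u_iu_j+bu^2)$ evaluated on $u=X_+^p$ at $p=3/4$. This integral is analytic for ${\rm Re}\,p>1/2$ and equals $-\la D_\phi u,Ru\ra$ for large $p$. We may therefore use the latter form, provided that the radial integrals are read as analytically continued Beta functions, which have no pole at $p=3/4$. With $D_\phi X^{3/4}=-\frac32\nu_0\phi X^{-1/4}$ and Eq.~(\ref{rad}),
\begin{equation}
J_0=\frac34\nu_0\int_0^1F\Big\{-3r^2s\,X^{-3/2}+\big[rt'+3(4-\nu_0)t\big]X^{-1/2}\Big\}r^2dr .
\label{J0s}
\end{equation}
Rodrigues' formula gives, in terms of Pochhammer symbols,
\[
\int_0^1X^pF\,r^{\ell+2}dr=\frac{(\frac12-p)_k}{2\,(\frac32)_k}\,\frac{\Gamma(p+1)\,\Gamma(k+\ell+\frac32)}{\Gamma(k+\ell+p+\frac52)} .
\]
We denote its value at $p=-1/2$ by
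\begin{equation}
C_{k\ell}=\frac\pi4\,\frac{k!\;\Gamma(k+\ell+\frac32)}{\Gamma(k+\frac32)\,(k+\ell+1)!}.
\end{equation}
Let $G$ be $r^\ell$ times a polynomial of degree at most $k$ in $r^2$. Expanding this polynomial in powers of $X$, we get
\[
\int_0^1\frac{FG}{X^{1/2}}\,r^2dr=C_{k\ell}\,G(1),\qquad
\int_0^1\frac{FG}{X^{3/2}}\,r^2dr=-\frac{C_{k\ell}}2\big[(3\nu_0+4)G(1)+G'(1)\big].
\]
The norm of the Jacobi polynomials gives $M_0=\nu_0\chi_0=3\nu_0C_{k\ell}/[2(2k+\ell+2)]$. Equation (\ref{J0s}) thus reduces to boundary values:
\[
\frac{J_0}{M_0}=(2k+\ell+2)\Big[\tfrac94(\nu_0+2)s+\tfrac34s'+\tfrac12t'+\tfrac32(4-\nu_0)t\Big].
\]
Inserting Eqs.~(\ref{bv}) and (\ref{J1s}), we obtain the spectrum of the spherical trap,
\begin{equation}
\begin{aligned}
\Omega_{k\ell}^2/\omega^2&=\nu_0+A_{k\ell}\,\eta^2-\gamma B_{k\ell}\,\eta^{7/3}+O(\eta^3),\\[2pt]
A_{k\ell}&=\frac{3(2k+\ell+2)}{140}\big[3\nu_0(\nu_0+1)(\nu_0-4)+\Lambda(32\nu_0-23)\big],\\[2pt]
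B_{k\ell}&=\frac{2k+\ell+2}{63\,C_{k\ell}}\big[2\nu_0(\nu_0-4)(2\nu_0-5)+9\Lambda(5\nu_0-6)\big].
\end{aligned}
\label{sph}
\end{equation}
Both coefficients vanish for the dipole mode ($\nu_0=1$, $\Lambda=2$) and for the breathing mode ($\nu_0=4$, $\Lambda=0$). This is a check, since these two frequencies are fixed by symmetry at all $N$ \cite{castin}. For the surface modes, $k=0$, the coefficients simplify to
\[
A_{0\ell}=\frac34(\ell-1)\ell(\ell+1)(\ell+2),\qquad
B_{0\ell}=\frac{2\,(\ell+2)!}{9\sqrt\pi\,\Gamma(\ell+\frac32)}\,\ell(\ell-1)(7\ell+2).
\]
In particular, the quadrupole frequency is
\begin{equation}
\boxed{\ \frac{\Omega_2^2}{\omega^2}=2+18\,\frac\lambda\xi\,(3N)^{-2/3}
-\frac{4096\,\gamma}{45\pi}\Big(\frac\lambda\xi\Big)^{7/6}(3N)^{-7/9}+O(N^{-1}).\ }
\label{quad}
\end{equation}
By Eq.~(\ref{bounds}), the number $4096\gamma/45\pi$ lies between $22.1$ and $22.8$. The numerical constant of Ref.~\cite{le} makes it $22.39$.

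We can now assess the earlier estimates. The Gaussian formula (\ref{gauss}) behaves as $2+7.35\,\eta^2$, whereas the exact coefficient is $18$. A fit based on it would overestimate $\lambda$ by a factor tending to $2.45$ as $N\to\infty$. This limit is approached slowly, because the edge term cancels a fraction $1.24\,\eta^{1/3}\propto N^{-1/9}$ of the bulk term. For $\lambda=1/4$ and $\xi=0.4$ the fraction is still $26\%$ at $N=2\times10^5$. At $N=100$ the two terms add up to about $7\eta^2$, which may explain the agreement with numerical data reported in Ref.~\cite{ast}.

The sum-rule estimate \cite{stringari} is $\nu_0+\eps^2J[u]/M(\phi)$. For the quadrupole mode it equals $2(1+E_{\rm grad}/E_{\rm trap})$, with the gradient and trap energies of the exact ground state. By Eq.~(\ref{J}) it has the correct bulk term, but it omits the contribution (\ref{relax}). Of the total $J_1=64/3$ it retains $20$, that is, $15/16$ of the edge term.

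Equation (\ref{main}) is also explicit for the three scissors modes and the three coupled monopole-quadrupole modes of an anisotropic trap. These have $\phi=\frac12Q_{ij}x_ix_j+{\rm const}$. With $\alpha={\rm diag}(\alpha_i)$, Eq.~(\ref{tf}) becomes $\nu_0Q=\alpha Q+Q\alpha+\frac23\alpha\,{\rm tr}\,Q$. The shear $\sigma$ is the traceless part of $Q$, while $a=2\sigma Q$ and $b=0$. Rescaling $\D$ to the unit ball gives $M_0=\frac{\pi^2}{64}{\rm tr}(Q^2\alpha^{-1})$ and $J_0=\frac{9\pi^2}8{\rm tr}(\sigma Q\alpha)$. Barring accidental degeneracies, we obtain
\begin{equation}
\frac{\Omega^2}{\omega^2}=\nu_0+\frac{18\,{\rm tr}(\sigma Q\alpha)}{{\rm tr}(Q^2\alpha^{-1})}\,\eta^2
-\frac{256\,\gamma\,\eta^{7/3}}{\pi\,{\rm tr}(Q^2\alpha^{-1})}
\oint\frac{d^2\hat{\bf x}}{4\pi}\Big[|{\bf p}|^{1/3}\,{\bf p}\cdot\sigma Q{\bf p}+\frac{({\bf p}\cdot\sigma{\bf p})^2}{6\,|{\bf p}|^{5/3}}\Big]+O(\eta^3),
\end{equation}
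where $\hat{\bf x}$ runs over the unit sphere and ${\bf p}=\alpha^{1/2}\hat{\bf x}$. This covers the modes computed numerically in Ref.~\cite{sczt}. For $\alpha=1$ and traceless $Q$ the angular average is $(\frac13+\frac1{45})\,{\rm tr}\,Q^2$, and Eq.~(\ref{quad}) is recovered.

\section{Conclusions}

In the first part of the paper we bounded the edge constant $\gamma$ and obtained a uniform approximation to the trapped ground state. In the second part we proved that the collective frequencies of the extended Thomas-Fermi functional converge to the hydrodynamic ones, with no additional modes, and we calculated their corrections of order $N^{-2/3}$ and $N^{-7/9}$. The two powers are so close that both terms are needed to infer $\lambda$ from a measured frequency.

The result has two limitations. It is asymptotic: we have not computed the constant in the $O(N^{-1})$ remainder, which depends on the mode and on the trap anisotropy, so we claim no accuracy for small clouds. It is also a statement about the functional. In the microscopic gas a backflow term \cite{manes,sczt} is expected to contribute at order $N^{-2/3}$, and the edge energy \cite{hs,largeN} need not be determined by $\lambda$ and $\xi$.

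\end{document}
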